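\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\newcommand{\la}{\lambda}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\leads}{\rightsquigarrow}

\title[Standard monomials for flat linear degenerations]{Standard monomials for flat linear degenerations of flag varieties and quiver Grassmannians}
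\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Cerulli Irelli, Fang, Feigin, Fourier and Reineke on the equations of linear degenerations of flag varieties: degenerate Pl\"ucker relations generate the vanishing ideal of every flat fibre, reducible or not. The proof applies more generally to any type A quiver and to subrepresentations of dimension $\dim P$ in representations of dimension $\dim P+\dim I$, where $P$ and $I$ contain every indecomposable projective and injective, respectively. In this setting we determine the flat locus and find its deepest orbit. We then show that all flat fibres share a squarefree quadratic initial ideal, given by a distributive lattice that generalizes the lattice of PBW-semistandard columns. Their coordinate rings are therefore Cohen--Macaulay and Koszul. We also prove the corresponding cohomology vanishing.
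\end{abstract}

\tableofcontents

\section*{Introduction}

Linear degenerations of flag varieties arise when the inclusions in a flag are replaced by arbitrary linear maps. Given integers $0<e_1<\dots<e_s<n$ and endomorphisms $f=(f_1,\dots,f_{s-1})$ of $\bC^n$, one considers the variety $\Fl_f$ of tuples of subspaces $(U_1,\dots,U_s)$ with $\dim U_i=e_i$ and $f_i(U_i)\subset U_{i+1}$. This family was introduced by Cerulli Irelli, Fang, Feigin, Fourier and Reineke in~\cite{CFFFR1,CFFFR2}. It contains the usual flag variety as well as Feigin's PBW degeneration (\cite{Fe}), which is a Schubert variety by~\cite{CL}. Write $f_{ij}=f_{j-1}\cdots f_i$. It is shown in~\cite{CFFFR1,CFFFR2} that the family is flat at $f$ precisely when $\dim\ker f_{ij}\le e_j-e_i+1$ for all $i<j$. A flat fibre is irreducible precisely when these bounds hold without the summand $1$. For complete flags, the number of components of the deepest flat fibre is a Catalan number.

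Our subject is the ideal of $\Fl_f$ in the Pl\"ucker embedding. If $f_{ij}$ is the projection killing the basis vectors indexed by a set $K$, the condition $f_{ij}(U_i)\subset U_j$ is expressed by the degenerate Pl\"ucker relations
\[\sum_{p\in B\setminus K}\pm X_{A\cup p}X_{B\setminus p},\qquad |A|=e_i-1,\quad |B|=e_j+1.\]
Section~\ref{relations} defines such relations for arbitrary maps, the case $i=j$ giving the equations of the Grassmannians. Relations of this kind describe any quiver Grassmannian as a set (\cite{LW}), but it is not clear that they generate its ideal. In~\cite{CFFFR2} the ideal and the cohomology of line bundles are determined for the \emph{irreducible} flat fibres, and the authors conjecture that their description of the reduced scheme structure extends to the whole flat locus. We prove this conjecture.

\begin{customthm}{A}\label{thma}
For every $f$ in the flat locus the vanishing ideal of $\Fl_f$ is generated by the degenerate Pl\"ucker relations. In suitable bases the PBW-semistandard monomials form a basis of its coordinate ring. For $\la\in\bZ_{\ge0}^s$ the degree $\la$ component of this ring equals $H^0(\Fl_f,\mO(\la))$ and has the dimension of the irreducible $SL_n$-module of highest weight $\sum\la_i\omega_{e_i}$. The higher cohomology of $\mO(\la)$ vanishes.
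\end{customthm}

Only relations exchanging a single index are needed here, so any larger family of relations holding on $\Fl_f$ generates the ideal as well.

The approach comes from Makhlin's paper~\cite{M}. There the PBW-semistandard columns are identified with the order ideals of a poset, each column recording the maximal off-diagonal elements of its ideal. This turns the Pl\"ucker algebra into an algebra with straightening laws on a distributive lattice, and the corresponding maximal cone of the Gr\"obner fan is then described. We find that the deepest flat fibre is given by a face of this cone. Moreover, the poset has an analog for every orientation of the type A graph, which leads to a considerably more general statement.

Let $Q$ be any quiver of type A. Let $P$ be a projective and $I$ an injective representation, containing all indecomposable projectives and injectives as summands. For a representation $M$ of dimension vector $\dim P+\dim I$ let $\Gr(M)$ be the variety of its subrepresentations of dimension vector $\dim P$. For $M=P\oplus I$ these varieties were studied in~\cite{CFR}, and the $\Fl_f$ are the case of an equioriented quiver with spaces of equal dimension. Call $M$ \emph{flat} if $\Gr(M)$ has the expected dimension $\dim\Hom(P,I)$. We construct an explicit representation $M^\flat$ and a distributive lattice $\mN$ on the set of Pl\"ucker variables with the following properties.

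\begin{customthm}{B}\label{thmb}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ is flat.
\item $\dim\Hom(Y,M)\le\dim\Hom(Y,P\oplus I)+1$ for every indecomposable $Y$.
\item $M$ degenerates to $M^\flat$.
\end{enumerate}
\end{customthm}

\begin{customthm}{C}\label{thmc}
For flat $M$ the vanishing ideal of $\Gr(M)$ is generated by the quadratic relations attached to the oriented paths of $Q$. In suitable bases it has an initial ideal generated by the products of incomparable elements of $\mN$. The coordinate ring is Cohen--Macaulay and Koszul. Its degree $\la$ component is $H^0(\Gr(M),\mO(\la))$, and the higher cohomology vanishes, for all $\la\in\bZ_{\ge0}^s$.
\end{customthm}

For the varieties $\Fl_f$, Theorem~\ref{thmb} is due to~\cite{CFFFR1,CFFFR2}. For other Dynkin quivers, statements of this type about the flat locus and the equations were put forward as conjectures by Fedotov and Feigin (\cite{FF}) on the basis of computer experiments. To our knowledge the results are new for the reducible fibres $\Fl_f$ and for general orientations.

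In Sections~\ref{lattice} and~\ref{minors} we build the lattice and prove its straightening laws for $P\oplus I$. These are reproved from scratch, since we need them for shapes not covered by~\cite{Fe,M}. Section~\ref{deepest} contains the main step: the laws survive the passage to $M^\flat$. In the last two sections we spread the result over the flat locus.

\section{Quiver Grassmannians and quadratic relations}\label{relations}

We work over $\bC$. The quiver $Q$ has vertices $1,\dots,s$ and one arrow, of either direction, between $i$ and $i+1$. We write $i\leads j$ if there is an oriented path from $i$ to $j$, possibly of length zero.

The indecomposable representations are the interval modules $[a,b]$. The projective $P_j$ is supported on the vertices $i$ with $j\leads i$, and the injective $I_k$ on those with $i\leads k$. Subrepresentations of projectives are projective and quotients of injectives are injective. In particular, a non-projective indecomposable has no nonzero maps to a projective. We abbreviate $\dim\Hom$ to $\hom$. If $Y$ and $Y'$ have dimension vectors $y$ and $y'$, then
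\[\hom(Y,Y')-\dim\Ext^1(Y,Y')=\langle y,y'\rangle:=\sum_i y_iy'_i-\sum_{i\to j}y_iy'_j.\]

Fix positive integers $u_j,v_k$ and set
\[P=\bigoplus P_j^{u_j},\quad I=\bigoplus I_k^{v_k},\quad M^\sharp=P\oplus I,\quad e=\dim P,\quad d=\dim M^\sharp.\]
Put $D=\langle e,d-e\rangle=\hom(P,I)$. Let $V_i$ be the space of $M^\sharp$ at the vertex $i$, and let $\Rep$ be the vector space of all representations on the spaces $V_i$. The group $G=\prod GL(V_i)$ acts on $\Rep$, and $M$ \emph{degenerates to} $M'$ if $M'\in\overline{GM}$.

We regard $\Gr(M)$ as a reduced subvariety of $\bP=\prod_i\bP(\wedge^{e_i}V_i)$. The total space of the family of all $\Gr(M)$ is a vector bundle over a product of Grassmannians, of dimension $\dim\Rep+D$. Hence the family is flat along $\Gr(M)$ exactly when $\dim\Gr(M)=D$, which explains the term \emph{flat}.

Deleting an end vertex of $Q$ turns $P$ and $I$ into representations of the same kind, again with positive multiplicities. We mark the restricted data with a bar.

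\begin{lemma}\label{restrict}
We have $\dim\Gr(M)-D\ge\dim\Gr(\bar M)-\bar D$. Consequently $\Gr(M)$ is always nonempty of dimension at least $D$, the flat representations form an open set, and restrictions of flat representations are flat.
\end{lemma}
\begin{proof}
Let the deleted vertex be $s$ and let $f$ be the map between $V_{s-1}$ and $V_s$. If $s-1\to s$, a point of $\Gr(\bar M)$ is extended by choosing $U_s\supset f(U_{s-1})$. Since $e_{s-1}\le e_s$, the choices form a Grassmannian of dimension at least $(e_s-e_{s-1})(d_s-e_s)=D-\bar D$.

If $s\to s-1$, we choose $U_s\subset f^{-1}(U_{s-1})$. The latter space has dimension at least $d_s-(d_{s-1}-e_{s-1})\ge e_s$, so the choices form a Grassmannian of dimension at least $e_s(d_s-e_s-d_{s-1}+e_{s-1})=D-\bar D$. The remaining claims follow by induction on $s$ and semicontinuity of fibre dimension.
\end{proof}

For a linear map $f:V\to V'$ and integers $k,l$ define
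\[E_f:\wedge^kV\otimes\wedge^lV'\to\wedge^{k-1}V\otimes\wedge^{l+1}V',\qquad \xi\otimes\eta\mapsto\sum_p\partial_p\xi\otimes\big(f(p)\wedge\eta\big).\]
Here $p$ runs over a basis of $V$ and $\partial_p$ is contraction with the dual basis vector. If $\xi$ and $\eta$ represent subspaces $U$ and $U'$, then $E_f(\xi\otimes\eta)=0$ if and only if $f(U)\subset U'$. Let $W(f)$ be the space of bilinear forms spanned by the coordinates of $E_f$, that is, the annihilator of $\ker E_f$.

\begin{lemma}\label{surjective}
If $\rk f\ge k+\dim V'-l-1$, then $E_f$ is surjective.
\end{lemma}
\begin{proof}
Choose bases such that $f$ matches $\rk f$ basis vectors of $V$ with basis vectors of $V'$ and kills the others. Then $E_f$ is the sum, over the matched vectors $p$, of commuting operators moving $p$ from the first factor to the second.

Take a basis tensor of the target. Let $T$ be the set of matched vectors that occur in exactly one of its two factors, and let $m$ of them occur in the second. Then
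\[m-(|T|-m)\ge\big(l+1-(\dim V'-\rk f)\big)-(k-1)\ge1.\]
Consider the tensors obtained by redistributing $T$ between the two factors. Up to signs of basis vectors, $E_f$ acts on their span as the operator sending an $(m-1)$-subset of $T$ to the sum of the $m$-subsets containing it. This is the raising operator of $\mathfrak{sl}_2$ on $(\bC^2)^{\otimes T}$, and it is onto because $2m>|T|$.
\end{proof}

Let $S$ be the $\bZ^s$-graded coordinate ring of $\bP$. For $M\in\Rep$ and $i\leads j$ let $f_{ij}:V_i\to V_j$ be the composite map along the path. Let $J_M\subset S$ be the ideal generated by all the spaces $W(f_{ij})$, taken with $k=e_i$ and $l=e_j$, and put $A_M=S/J_M$.

Paths of length zero give the classical Pl\"ucker relations, so the zero set of $J_M$ in $\bP$ is $\Gr(M)$. The construction is $G$-equivariant. The generators depend polynomially on $M$, so $\dim(A_M)_\la$ is upper semicontinuous in $M$.

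As in~\cite{M}, the initial form $\initial_w$ consists of the terms of least $w$-weight. Passing to an initial ideal preserves the multigraded Hilbert function, and $\initial_{w'}\initial_wJ=\initial_{w+\varepsilon w'}J$ for small $\varepsilon>0$ (see~\cite[Chapter 1]{S}).

\section{A distributive lattice of Pl\"ucker variables}\label{lattice}

In this section we arrange the variables of $S$ into a lattice and bound the Hilbert function of $A_M$ from below.

Split the \emph{rows} $1,\dots,\sum u_j$ into consecutive blocks of sizes $u_1,\dots,u_s$. Split the \emph{columns} $1,\dots,\sum v_k$ into consecutive blocks of sizes $v_1,\dots,v_s$. Let $R_i$ be the union of the row blocks $j$ with $j\leads i$, and let $C_i$ be the union of the column blocks $k$ with $i\leads k$. These are nonempty intervals, and for $i\le j$ the following hold.
\begin{itemize}
\item If $i\leads j$, then $R_i$ is an initial segment of $R_j$ and $C_j$ is a final segment of $C_i$.
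\item If $j\leads i$, then $C_i$ is an initial segment of $C_j$ and $R_j$ is a final segment of $R_i$.
\end{itemize}
The space $V_i$ has a basis $\{x_r\}_{r\in R_i}\cup\{y_c\}_{c\in C_i}$, with the $x_r$ spanning $P$ and the $y_c$ spanning $I$. Each map of $M^\sharp$ sends a basis vector to the vector of the same name if there is one, and to zero otherwise.

Set $\Pi_i=R_i\times C_i$ and $\Pi=\bigcup\Pi_i$. The elements of $\Pi$ are called \emph{cells}, and there are $D$ of them. Add the \emph{markers}
\[m_l=(u_1+\dots+u_l+\tfrac12,\ v_1+\dots+v_l+\tfrac12),\qquad 1\le l\le s-1,\]
and order the resulting set $\hat\Pi\subset\mathbb R^2$ coordinatewise. Let $\mN$ be the distributive lattice of order ideals of $\hat\Pi$. Let $\mN_i$ consist of the ideals containing exactly $i-1$ markers.

\begin{proposition}\label{order}
Taking the maximal elements of the intersection with $\Pi_i$ is a bijection from $\mN_i$ to the set of antichains in $\Pi_i$. Under this identification, $a\in\mN_i$ and $b\in\mN_j$ satisfy $a\le b$ if and only if $i\le j$ and every cell of $a$ lying in $\Pi_j$ is less than or equal to a cell of $b$. The rectangles $\Pi_i$ and $\Pi_j$ meet only if $i$ and $j$ are joined by an oriented path.
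\end{proposition}
\begin{proof}
Consider a cell in row block $j'$ and column block $k'$. It lies in $\Pi_i$ exactly when $i$ is on the path $j'\leads k'$, which gives the last claim. It is below $m_l$ when $j',k'\le l$ and above $m_l$ when $j',k'>l$. Thus $\Pi_i$ consists of the elements that are neither $\le m_{i-1}$ nor $\ge m_i$, conditions on nonexistent markers being omitted.

It follows that the ideals in $\mN_i$ are those generated by $m_{i-1}$ and an arbitrary antichain of $\Pi_i$. If $i\le j$, a cell of $\Pi_i\setminus\Pi_j$ is below $m_{j-1}$ and so belongs to every ideal in $\mN_j$. This yields the description of the order.
\end{proof}

An antichain $a\subset\Pi_i$ is determined by its set of rows and its set of columns, which may be any two sets of equal size. Let $X_a\in S$ be the Pl\"ucker coordinate indexed by the $x_r$ with $r\in R_i$ \emph{not} a row of $a$, together with the $y_c$ with $c$ a column of $a$. This identifies $\mN$ with the set of variables of $S$.

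A monomial is \emph{standard} if its factors form a chain in $\mN$. Let $H(\la)$ be the number of standard monomials of degree $\la$, and let $J^m$ be the ideal spanned by the non-standard monomials.

\begin{example}\label{flags}
Let $Q$ be $1\to\dots\to s$, and let $u_i=e_i-e_{i-1}$ and $v_i=e_{i+1}-e_i$, where $e_0=0$ and $e_{s+1}=n$. Then all $d_i=n$, and the varieties $\Gr(M)$ are the $\Fl_f$. After renumbering the columns we have $R_i=[1,e_i]$ and $C_i=[e_i+1,n]$.

Encode $a\in\mN_i$ by the column $(\alpha_1,\dots,\alpha_{e_i})$ with $\alpha_r=c$ for $(r,c)\in a$ and $\alpha_r=r$ in the other rows. Proposition~\ref{order} then becomes the rule defining the PBW-semistandard tableaux of~\cite{Fe}. For complete flags $\mN$ is the lattice of~\cite{M}, and the markers are the diagonal elements of the poset used there.
\end{example}

Introduce variables $z_{rc}$ for $(r,c)\in\Pi$. The subspaces
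\begin{equation}\label{graph}
U_i(z)=\operatorname{span}\Big\{x_r+\sum_{c\in C_i}z_{rc}y_c\ :\ r\in R_i\Big\}
\end{equation}
form a point of $\Gr(M^\sharp)$, namely the graph of a homomorphism $P\to I$. We fix the sign of $X_a$ so that its value on the wedge product of these vectors is the minor $\Delta_a$ of $(z_{rc})$ on the rows and columns of $a$. In particular, $\Delta_\varnothing=1$.

Order the monomials in $z$ lexicographically, reading the rows in increasing order and each row in decreasing order of columns. The leading monomial of $\Delta_a$ is then $z^a=\prod_{(r,c)\in a}z_{rc}$. These monomials, together with the degrees, parametrize the generalized Hibi variety of~\cite{M} in which the markers are the order elements and the cells are the chain elements. The next proof is the argument used there for the Minkowski sum property.

\begin{lemma}\label{independent}
The products $\Delta_{a_1}\cdots\Delta_{a_m}$ over the chains $a_1\le\dots\le a_m$ of a fixed degree $\la$ are linearly independent.
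\end{lemma}
\begin{proof}
Let $j$ be the largest index with $\la_j>0$, so that $a_m\in\mN_j$. By Proposition~\ref{order}, $a_m$ is the set of maximal elements among the cells of $\Pi_j$ occurring in $z^{a_1}\cdots z^{a_m}$. Dividing by $z^{a_m}$ and repeating, we recover the chain from the leading monomial.
\end{proof}

\begin{proposition}\label{lower}
For every $M\in\Rep$ and every $\la$ we have $\dim(A_M)_\la\ge H(\la)$.
\end{proposition}
\begin{proof}
Consider tuples of subspaces which are graphs of linear maps $Z_i:P(i)\to I(i)$, where $P(i)$ and $I(i)$ are the spaces at the vertex $i$. Membership in $\Gr(M)$ is a system of equations on $(M,Z)$ with values in $\bigoplus_{i\to j}\Hom(P(i),I(j))$. For $M=M^\sharp$ the system is linear in $Z$, with kernel $\Hom(P,I)$ and cokernel $\Ext^1(P,I)=0$. By the implicit function theorem, each point~\eqref{graph} extends to a point of $\Gr(M)$ depending continuously on $M$ near $M^\sharp$.

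By Lemma~\ref{independent} we can choose $H(\la)$ points~\eqref{graph} at which the standard monomials of degree $\la$ have an invertible evaluation matrix. This matrix stays invertible for $M$ near $M^\sharp$. The inequality therefore holds on a Euclidean open set. Since it defines a Zariski closed set, it holds everywhere.
\end{proof}

\section{Products of two minors}\label{minors}

The straightening laws involve two rectangles at a time. We will need to vary these rectangles, so we treat them separately from $Q$.

Let $T=R\times C$ and $T'=R'\times C'$, where the four factors are possibly empty intervals of integers. Call $(T,T')$ \emph{staggered} in either of two cases.
\begin{itemize}
\item \emph{First kind:} $R$ is an initial segment of $R'$ and $C'$ is a final segment of $C$.
\item \emph{Second kind:} $C$ is an initial segment of $C'$ and $R'$ is a final segment of $R$.
\end{itemize}
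In both cases a cell of $T$ lying above a cell of $T'$ belongs to $T'$. For an antichain $a$ in $T$ or in $T'$ and an antichain $b\subset T'$, write $a\preceq b$ if every cell of $a\cap T'$ is less than or equal to a cell of $b$.

Define spaces $V,V'$, subspaces $U(z),U'(z)$, coordinates $X_a$ and minors $\Delta_a$ as in Section~\ref{lattice}. Let $f$ be the map preserving the names of the common basis vectors and killing the others. It goes from $V$ to $V'$ for the first kind and from $V'$ to $V$ for the second. Put $k=|R|$, $l=|R'|$, $n=\dim V$ and $n'=\dim V'$.

\begin{lemma}\label{count}
The number of pairs of antichains $a\subset T$, $b\subset T'$ with $a\preceq b$ equals $\dim\ker E_f$.
\end{lemma}
\begin{proof}
Suppose the pair is of the first kind. Then $\rk f=k+n'-l$, and Lemma~\ref{surjective} gives
\[\dim\ker E_f=\binom nk\binom{n'}l-\binom n{k-1}\binom{n'}{l+1}.\]
Let $\alpha_r$ be the number of cells in the $r$th row of $T$ outside the order ideal generated by $a$. Define $\beta_r$ in the same way from $b$ and $T'$. This encodes $(a,b)$ by arbitrary sequences
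\[0\le\alpha_1\le\dots\le\alpha_k\le n-k,\qquad 0\le\beta_1\le\dots\le\beta_l\le n'-l,\]
and $a\preceq b$ means that $\beta_r\le\alpha_r$ for all $r\le k$.

We count the other pairs by exchanging tails as in~\cite{GV}. If $r$ is the first index with $\alpha_r<\beta_r$, set
\begin{align*}
\alpha'&=(\beta_1,\dots,\beta_{r-1},\alpha_{r+1}+1,\dots,\alpha_k+1),\\
\beta'&=(\alpha_1,\dots,\alpha_r,\beta_r-1,\dots,\beta_l-1).
\end{align*}
This is a bijection onto the pairs of weakly increasing nonnegative sequences of lengths $k-1$ and $l+1$, bounded by $n-k+1$ and $n'-l-1$. For the inverse, $r$ is the first index with $\alpha'_r>\beta'_r$, or $k$ if there is none. There are $\binom n{k-1}\binom{n'}{l+1}$ such pairs, as required.

For the second kind, $\rk f=l+n-k$ and the subtracted term in $\dim\ker E_f$ is $\binom n{k+1}\binom{n'}{l-1}$. Interchanging rows and columns in the count above gives the same number.
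\end{proof}

\begin{proposition}\label{two}
Let $(T,T')$ be staggered, and let $a,g$ range over the antichains of $T$ and $b,h$ over those of $T'$.
\begin{enumerate}[label=(\alph*)]
\item The products $\Delta_g\Delta_h$ with $g\preceq h$ form a basis of the span of all $\Delta_a\Delta_b$.
\item A form $\sum\kappa_{ab}X_a\otimes X_b$ lies in $W(f)$ if and only if $\sum\kappa_{ab}\Delta_a\Delta_b=0$.
\item If the basis element $\Delta_g\Delta_h$ occurs in the expansion of $\Delta_a\Delta_b$, then $a\preceq h$ and $b\preceq h$.
\end{enumerate}
\end{proposition}
\begin{proof}
The products with $g\preceq h$ have distinct leading monomials, because $h$ is the set of maximal cells of $T'$ occurring in $z^gz^h$. The map $f$ sends one of $U(z),U'(z)$ into the other, so every form in $W(f)$ gives a relation between the products. Hence their span has dimension at most $\dim\ker E_f$. Lemma~\ref{count} now implies (a) and (b).

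For (c) we use the classical method of restricting to a subvariety. Set $z_{rc}=0$ for every cell of $T'$ outside the order ideal generated by $h$. Let $x$ be an antichain in either rectangle. If $x\preceq h$, then $\Delta_x$ keeps its leading monomial. Otherwise some cell $(r,c)$ of $x$ is set to zero, and so are all entries of $\Delta_x$ in positions $\ge(r,c)$. These entries form a block whose two sides add up to $|x|+1$, so $\Delta_x$ vanishes.

The expansion of $\Delta_a\Delta_b$ thus specializes to the sum of its terms $\Delta_{g'}\Delta_{h'}$ with $h'\preceq h$. These terms keep their distinct leading monomials, and $\Delta_g\Delta_h$ is among them. So neither $\Delta_a$ nor $\Delta_b$ vanishes.
\end{proof}

\section{The deepest flat degeneration}\label{deepest}

Let $\rho_i=\max R_i$ and $\gamma_i=\max C_i$. Both sequences are weakly increasing. Define $M^\flat\in\Rep$ by changing each map of $M^\sharp$ on a single basis vector:
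\begin{itemize}
\item along an arrow $i\to i+1$, the vector $x_{\rho_i}$ is sent to zero;
\item along an arrow $i+1\to i$, the vector $y_{\gamma_i}$ is sent to zero.
\end{itemize}
For $i<j$ with $i\leads j$, the composite maps of $M^\flat$ and $M^\sharp$ differ only on $x_{\rho_i}$, since no larger $\rho_l$ lies in $R_i$. Likewise, for $i<j$ with $j\leads i$, they differ only on $y_{\gamma_i}$.

\begin{proposition}\label{straighten}
For incomparable $a,b\in\mN$ the ideal $J_{M^\flat}$ contains an element
\[X_aX_b-\sum\kappa'_{gh}X_gX_h\]
in which every term of the sum satisfies $g\le h$, $a<h$ and $b<h$.
\end{proposition}
\begin{proof}
Let $a\in\mN_i$ and $b\in\mN_j$ with $i\le j$. By Proposition~\ref{order} the rectangles $\Pi_i$ and $\Pi_j$ meet, so $i$ and $j$ are joined by a path and $(\Pi_i,\Pi_j)$ is staggered. Proposition~\ref{two} gives an expansion
\begin{equation}\label{expansion}
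\Delta_a\Delta_b=\sum\kappa_{gh}\Delta_g\Delta_h
\end{equation}
with $g\in\mN_i$, $h\in\mN_j$ and $g,a,b\le h$. As $a$ and $b$ are incomparable, $h$ differs from both. If $i=j$, the corresponding relation lies in $W(\mathrm{id})$ and we are done.

Let $i<j$. By the \emph{border} of $\Pi_i$ we mean its last row if $i\leads j$ and its last column if $j\leads i$. For $g\in\mN_i$ set $\epsilon(g)=1$ if $g$ meets the border and $\epsilon(g)=0$ otherwise. We claim that
\begin{equation}\label{key}
\epsilon(g)\le\epsilon(a)\quad\text{whenever }\kappa_{gh}\ne0.
\end{equation}
Indeed, suppose $\epsilon(a)=0$, and let $T$ be $\Pi_i$ with its border removed. Then $a\subset T$, and the pair $(T,\Pi_j)$ is again staggered. The basis given by Proposition~\ref{two}(a) for this pair is a subset of the basis for $(\Pi_i,\Pi_j)$. By uniqueness of the expansion, only antichains $g\subset T$ occur in~\eqref{expansion}. This proves~\eqref{key}.

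Let $f_1$ be the map of $M^\sharp$ along the path between $i$ and $j$. For $\tau\in\bC$ define an endomorphism $\sigma_\tau$ of $V_i$ and a map $f_\tau$ as follows.
\begin{itemize}
\item If $i\leads j$, then $\sigma_\tau$ multiplies $x_{\rho_i}$ by $\tau$ and $f_\tau=f_1\sigma_\tau$.
\item If $j\leads i$, then $\sigma_\tau$ multiplies $y_{\gamma_i}$ by $\tau$ and $f_\tau=\sigma_\tau f_1$.
\end{itemize}
The other basis vectors are fixed by $\sigma_\tau$. In both cases $f_0$ is the map of $M^\flat$ along the path.

For $\tau\ne0$ the space $W(f_\tau)$ is obtained from $W(f_1)$ by rescaling the variables $X_g$ with $g\in\mN_i$. The factor is $\tau^{1-\epsilon(g)}$ in the first case and $\tau^{-\epsilon(g)}$ in the second. By Proposition~\ref{two}(b) we obtain
\begin{equation}\label{family}
X_aX_b-\sum\tau^{\epsilon(a)-\epsilon(g)}\kappa_{gh}X_gX_h\in W(f_\tau).
\end{equation}
Since $\rk f_0=\rk f_1-1$, Lemma~\ref{surjective} applies to every $f_\tau$, including $f_0$. The subspaces $W(f_\tau)$ therefore have constant dimension and vary continuously on the whole line. By~\eqref{key} the element~\eqref{family} has a limit as $\tau\to0$. This limit lies in $W(f_0)$ and has the required form.
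\end{proof}

\begin{theorem}\label{flatinitial}
There is a weight $\omega$ with $\initial_\omega J_{M^\flat}=J^m$.
\end{theorem}
\begin{proof}
Number the elements of $\mN$ compatibly with the order, and give the $t$th variable the weight $2^t$. If $h>a$ and $h>b$, then $\omega_g+\omega_h>\omega_a+\omega_b$. Proposition~\ref{straighten} thus yields $J^m\subset\initial_\omega J_{M^\flat}$. A strict inclusion would contradict Proposition~\ref{lower}.
\end{proof}

\begin{example}
Let $Q$ be $1\to2\leftarrow3$ with all $u_j=v_k=1$, so that $\bP=\bP^2\times\bP^3\times\bP^2$. The rectangles are
\[\Pi_1=\{11,12\},\qquad\Pi_2=\{12,22,32\},\qquad\Pi_3=\{32,33\},\]
and $\mN$ has two incomparable pairs. With the vertex written as a superscript, the relations for $M^\sharp$ are
\[X^1_{12}X^2_\varnothing-X^1_\varnothing X^2_{12},\qquad X^2_{32}X^3_\varnothing-X^2_\varnothing X^3_{32}.\]
For $M^\flat$ only the first monomial of each survives, and $\Gr(M^\flat)$ has four components of dimension $D=5$.
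\end{example}

\section{Standard monomial theory}

We now extend Theorem~\ref{flatinitial} to all representations that degenerate to $M^\flat$. The following lemma is the usual transversal slice argument.

\begin{lemma}\label{slice}
Suppose that $M$ degenerates to $M^\flat$. Then there are $M'\cong M$ and a one-parameter subgroup $\chi$ of $G$, diagonal in our bases, such that $\chi(t)M'\to M^\flat$ as $t\to0$.
\end{lemma}
\begin{proof}
Our bases split $M^\flat$ into interval modules. Since $Q$ is Dynkin, there are integers $n_Y$, indexed by the indecomposables, such that $\Ext^1(Y,Y')\ne0$ implies $n_{Y'}>n_Y$. Let $\chi(t)$ act on each summand $Y$ by $t^{n_Y}$. Then $\chi$ fixes $M^\flat$. It acts with positive weights on the normal space to the orbit of $M^\flat$, which is $\Ext^1(M^\flat,M^\flat)$.

Let $L\subset\Rep$ be a $\chi$-stable complement to the tangent space of this orbit. The action map $G\times(M^\flat+L)\to\Rep$ is a submersion at $(1,M^\flat)$. Its image thus contains a neighbourhood of $M^\flat$ and meets $GM$. Take any $M'\in GM\cap(M^\flat+L)$.
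\end{proof}

\begin{theorem}\label{smt}
Suppose that $M$ degenerates to $M^\flat$.
\begin{enumerate}[label=(\alph*)]
\item For some $M'\cong M$ the ideal $J^m$ is an initial ideal of $J_{M'}$. In particular, the standard monomials form a basis of $A_{M'}$.
\item $J_M$ is the vanishing ideal of $\Gr(M)$, and $\dim\Gr(M)=D$.
\item $A_M$ is Cohen--Macaulay and Koszul.
\item For $\la\in\bZ_{\ge0}^s$ we have $H^0(\Gr(M),\mO(\la))=(A_M)_\la$, and the higher cohomology vanishes.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $M'$ and $\chi$ from Lemma~\ref{slice}, and let $\chi(t)$ multiply $X_a$ by $t^{w_a}$. In each degree the ideals $J_{\chi(t)M'}=\chi(t)J_{M'}$ tend to $\initial_wJ_{M'}$. Their generators tend to those of $J_{M^\flat}$. Hence $J_{M^\flat}\subset\initial_wJ_{M'}$, and so $J^m\subset\initial_\omega\initial_wJ_{M'}$. Proposition~\ref{lower} forces equality, which proves (a). From now on we assume that $M=M'$ and that $\initial_wJ_M=J^m$ for an integral weight $w$.

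Since $J^m$ is squarefree, $J_M$ is radical. Suppose that a homogeneous $F\notin J_M$ vanishes on $\Gr(M)$. We may assume that $F$ is a combination of standard monomials. Extend the factors of one monomial of $\initial_wF$ to a maximal chain of $\mN$. Along this chain the elements of $\hat\Pi$ are added one at a time, so it contains some $a_i\in\mN_i$ for each $i$.

The polynomial $FX_{a_1}\cdots X_{a_s}$ vanishes on the entire affine zero set of $J_M$, and hence lies in $J_M$. But its initial form contains a standard monomial, a contradiction. So $J_M$ is the vanishing ideal. The Krull dimension of $A_M$ equals that of $S/J^m$, which is $|\hat\Pi|+1=D+s$. This proves (b).

Label $\hat\Pi$ compatibly with its order. A maximal chain $\Gamma\subset\mN$ corresponds to the word listing the labels in the order in which they are added. Let $\Gamma_0\subset\Gamma$ consist of the ideals at which this word has a descent. The lexicographic order on words is a shelling of the order complex of $\mN$ with restriction sets $\Gamma_0$ (\cite{B}). Thus $S/J^m$ is Cohen--Macaulay, and so is $A_M$. The Koszul property holds because $J^m$ is quadratic. This proves (c).

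The shelling also gives a filtration of $S/J^m$ with one quotient for each $\Gamma$. That quotient is the ring $\bC[X_a,a\in\Gamma]$ shifted by the degree $\mu$, where $\mu_i=|\Gamma_0\cap\mN_i|$. Put $n_i=|\Gamma\cap\mN_i|-1$. We claim that $\mu_i\le n_i$. For $i=1$ and $i=s$ this holds because the smallest and largest ideals are not in $\Gamma_0$. For the other $i$ it holds because the word cannot decrease all the way from $m_{i-1}$ to $m_i$.

After twisting by $\mO(\la)$, the quotient gives the sheaf $\mO(\la-\mu)$ on $\prod\bP^{n_i}$. As $\la_i-\mu_i\ge-n_i$, this sheaf has no higher cohomology, and its sections are the degree $\la$ part of the quotient. So on the scheme defined by $J^m$, the bundle $\mO(\la)$ has $H(\la)$ independent sections and no higher cohomology. By semicontinuity along the Gr\"obner degeneration and constancy of the Euler characteristic, the same is true on $\Gr(M)$. Finally, $(A_M)_\la$ has dimension $H(\la)$ and injects into the space of sections by (b). This proves (d).
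\end{proof}

\section{The flat locus}

It remains to show that every flat representation degenerates to $M^\flat$. Set
\[\delta_M(Y)=\hom(Y,M)-\hom(Y,M^\sharp).\]
This is zero for projective $Y$. For a non-projective indecomposable $Y$ of dimension vector $y$ we have
\begin{equation}\label{homsharp}
\hom(Y,M^\sharp)=\hom(Y,I)=\langle y,d-e\rangle=\sum_kv_ky_k.
\end{equation}

\begin{lemma}\label{plusone}
We have $\delta_{M^\flat}(Y)=1$ for every non-projective indecomposable $Y$.
\end{lemma}
\begin{proof}
The bases give a decomposition $M^\flat=P^-\oplus I^-\oplus T_L\oplus T_R$. At the vertex $i$ the summand $T_L$ is spanned by $x_{\rho_i}$ and $T_R$ by $y_{\gamma_i}$. The summands $P^-$ and $I^-$ are spanned by the other $x_r$ and the other $y_c$. The maps of $T_L$ are nonzero exactly on the arrows $i+1\to i$, and those of $T_R$ exactly on the arrows $i\to i+1$. The representation $P^-$ embeds in $P$, so it is projective. The representation $I^-$ is a quotient of $I$, so it is injective. Its dimension vector is $d-e-\mathbf1$, where $\mathbf 1=(1,\dots,1)$.

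Let $Y=[a,b]$, and let $o$ be the number of arrows leaving the interval $[a,b]$. Then $\langle y,\mathbf1\rangle=1-o$.

A map $Y\to T_R$ is a sequence of scalars $\phi_a,\dots,\phi_b$. Within the interval it satisfies $\phi_i=\phi_{i+1}$ for an arrow $i\to i+1$ and $\phi_i=0$ for an arrow $i+1\to i$. In addition, $\phi_b=0$ if $b\to b+1$. So $\hom(Y,T_R)$ is $0$ if $b\to b+1$ and $1$ otherwise. Symmetrically, $\hom(Y,T_L)$ is $0$ if $a\to a-1$ and $1$ otherwise. Altogether
\[\hom(Y,M^\flat)=\langle y,d-e\rangle-(1-o)+(2-o)=\langle y,d-e\rangle+1.\qedhere\]
\end{proof}

For the converse estimate we use Rado's theorem (\cite{R}). It states that linearly independent vectors can be chosen from given subspaces, one from each, provided any $t$ of the subspaces span a space of dimension at least $t$.

\begin{proposition}\label{necessary}
If $M$ is flat, then $\delta_M(Y)\le1$ for every indecomposable $Y$.
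\end{proposition}
\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Let $Y_0=[a,b]$, where $a=1$ if $1\to2$ and $a=2$ otherwise, while $b=s$ if $s\to s-1$ and $b=s-1$ otherwise. Every vertex with an outgoing arrow lies in $[a,b]$.

\emph{Step 1: the bound holds for $Y\neq Y_0$.} Let $Y=[a',b']$ be non-projective. By symmetry we may assume that $b'\ne b$. We claim that deleting the vertex $s$ does not change $\Hom(Y,N)$, for any representation $N$. If $b'<b$, then $Y$ vanishes at $s$ and at the source of the last arrow, so this arrow imposes no condition. If $b'>b$, then $s-1\to s$ and $a'<s$, so a homomorphism is determined at $s$ by its value at $s-1$. Thus $\delta_M(Y)=\delta_{\bar M}(\bar Y)\le1$ by Lemma~\ref{restrict} and induction.

Suppose now that $\delta_M(Y_0)\ge2$. In particular, $Y_0$ is not projective. Let $y=\dim Y_0$.

\emph{Step 2: we may assume that $\delta_M(Y_0)=2$.} The space $\Hom(Y_0,M)$ is the kernel of a block matrix in which each map of $M$ occurs at most once. Changing one matrix entry of $M$ therefore changes $\delta_M(Y_0)$ by at most $1$. Choose a polydisc of flat representations around $M$. It meets the Zariski open set $\{\delta(Y_0)\le0\}$, which is nonempty because it contains $M^\sharp$. Moving to a point of this set one entry at a time, we pass a flat representation with $\delta(Y_0)=2$. We replace $M$ by it, and Step 1 still applies.

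\emph{Step 3: $Y_0$ embeds in $M$.} The module $Y_0$ has finitely many subrepresentations. If no map $Y_0\to M$ is injective, then $\Hom(Y_0,M)=\Hom(Y_0/K,M)$ for a single nonzero $K$. Let $t$ be the total dimension of $K$. The quotient $Y_0/K$ has at most $t+1$ indecomposable summands. None of them is $Y_0$, and none is projective, as it would split off from $Y_0$. Step 1, formula~\eqref{homsharp} and the inequalities $v_k\ge1$ give
\[\hom(Y_0,M)\le(t+1)+\Big(\sum_kv_ky_k-t\Big),\]
contradicting $\delta_M(Y_0)=2$. Fix an embedding and put $L=M/Y_0$.

\emph{Step 4: a projective of dimension vector $e-y$ embeds in $L$.} The numbers $u'_l=u_l-y_l+\sum_{k\to l}y_k$ are nonnegative, and $P'=\bigoplus P_l^{u'_l}$ has dimension vector $e-y$. A map $P'\to L$ is a choice of $u'_l$ vectors in $L(l)$ for each $l$. It suffices to show that a generic map is injective at each vertex $i$. By Rado's theorem we must check that
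\begin{equation}\label{rado}
\sum_{l\in B}u'_l\le\dim\sum_{l\in B}\operatorname{im}\big(L(l)\to L(i)\big)
\end{equation}
for every nonempty set $B$ of vertices $l\leads i$. This is clear if $i\in B$.

Otherwise, let $B_0\subset B$ consist of the vertices closest to $i$ on either side, so that $|B_0|\le2$. These vertices have outgoing arrows, so $y_l=1$ for $l\in B_0$. The left side of~\eqref{rado} is therefore at most $\sum_{l\in B_0}e_l-|B_0|$.

The kernel of $\bigoplus_{l\in B_0}M(l)\to M(i)$ is $\Hom(Y,M)$, where $Y$ is the interval module $\operatorname{coker}(P_i\to\bigoplus_{l\in B_0}P_l)$. For $M^\sharp$ the corresponding map has rank $\sum_{l\in B_0}e_l+d_i-e_i$. Since $d_i-e_i\ge1$, the right side of~\eqref{rado} is at least
\[\sum_{l\in B_0}e_l+1-\delta_M(Y)-y_i.\]
So it suffices to show that $\delta_M(Y)+y_i\le|B_0|+1$. This is immediate unless $|B_0|=1$ and $Y=Y_0$. In that case $Y$ vanishes at $i$, so $y_i=0$ and the inequality holds again.

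\emph{Step 5: a dimension count.} The preimage of $P'$ in $M$ is a subrepresentation $N\cong Y_0\oplus P'$ of dimension vector $e$. The points of $\Gr(M)$ isomorphic to $N$ are the orbits of the free action of $\operatorname{Aut}N$ on the injective maps $N\to M$ (cf.~\cite{CFR}). They form a set of dimension
\begin{align*}
\hom(N,M)-\hom(N,N)&=\big(\langle y,d-e\rangle+2+\langle e-y,d\rangle\big)-\big(1+\langle e-y,e\rangle\big)\\
&=D+1.
\end{align*}
This contradicts the flatness of $M$.
\end{proof}

We can now deduce the theorems stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{thmb} and~\ref{thmc}]
Proposition~\ref{necessary} shows that (i) implies (ii). By Lemma~\ref{plusone}, condition (ii) says that $\hom(Y,M)\le\hom(Y,M^\flat)$ for all $Y$. For representations of a Dynkin quiver with equal dimension vectors, these inequalities imply that $M$ degenerates to $M^\flat$ (\cite{Bo}, see~\cite{AD} for type A). So (ii) implies (iii). Theorem~\ref{smt}(b) shows that (iii) implies (i). Theorem~\ref{thmc} is now Theorem~\ref{smt}.
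\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Apply Theorem~\ref{thmc} in the setting of Example~\ref{flags}, where the standard monomials are the PBW-semistandard ones. The tuple of identity maps is flat and gives the classical flag variety. By the Borel--Weil theorem, $H(\la)$ is thus the dimension of the irreducible module of highest weight $\sum\la_i\omega_{e_i}$.
\end{proof}

\begin{remark}
For complete flags, $M^\flat$ is the tuple in which $f_i$ kills the $i$th and $(i+1)$st basis vectors. It is a limit of diagonal base changes of the identity tuple. As in the proof of Theorem~\ref{smt}(a), it follows that $J_{M^\flat}$ is an initial ideal of the Pl\"ucker ideal. By Theorem~\ref{flatinitial} it then corresponds to a face of the PBW-semistandard maximal cone described in~\cite{M}.
\end{remark}

\begin{remark}
Our arguments do not address non-flat fibres or quivers of types D and E. They use characteristic zero in Lemma~\ref{surjective}. It would be interesting to know whether $J_M$ is radical for every $M$, and whether the components of a flat fibre can be read off from the lattice $\mN$.
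\end{remark}

\end{document}
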